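# Exact mode locking of a perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** A boolean perceptron that reads its own last $N$ outputs runs into a cycle. For weights consisting of one Fourier mode, with frequency $q$ and phase $\pi\phi$, $0\le\phi<1/2$, the lowest branch of cycles is calculated exactly, for every $N$ and without restriction to integer wavelengths. The frequency passes through a Farey series, the locking intervals are explicit and leave no gaps, and the cycle length is at most $(2-1/q)N$. For fixed $q$, fixed $\phi>0$ and large $N$ the branch contains no other cycle. If also $\phi\le3/8$, a random initial state reaches this cycle with probability tending to one.

---

A neural network that is to predict a time series must be able to produce it. This has motivated the study of perceptrons whose output is fed back into their input (Eisenstein *et al* 1995). Their sequences are governed by the Fourier modes of the weights, and for a smooth transfer function the attractor of a single mode was calculated by Kanter *et al* (1995).

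With a boolean output the model belongs to the *neuronic equations* of Caianiello (1961). For symmetric weights there is an energy function, and all periods divide $N+1$ (Cosnard *et al* 1988b). Geometric weights are also well understood (Cosnard and Goles 1984, Cosnard *et al* 1988a). In general the period has no polynomial bound, even for positive weights (Ndoundam and Tchuente 2004). Related work on discrete relay systems concerns unimodal oscillations (Tong *et al* 2026).

The closest earlier work is that of Schröder and Kinzel (1998). For a single mode they inserted a square wave of integer wavelength, calculated its local field and obtained several branches of frequencies. Other wavelengths were studied numerically. Random initial states almost always led to the lowest branch. There the frequency locked at rational values, and for $0\le\phi\le1/2$ the cycle length did not exceed $2N$. Their explanation of this bound assumes that the sequence follows a square wave, and Kinzel (2000) lists an analytic derivation as an open problem. In this letter we solve the lowest branch for all wavelengths. We then remove the square wave assumption for large $N$.

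The bit generator is

$$S_\nu=\operatorname{sign}h_\nu,\qquad h_\nu=\sum_{j=1}^N\cos(\omega j+\theta)\,S_{\nu-j},\qquad \omega=\frac{2\pi q}{N},\quad\theta=\pi\phi, \tag{1}$$

with an integer $1\le q<N/2$ and $0\le\theta<\pi/2$. If $h_\nu=0$, the previous bit is repeated. The field is a projection of one complex amplitude:

$$Z_\nu=\sum_{j=1}^Ne^{i\omega j}S_{\nu-j},\qquad h_\nu=\operatorname{Re}(e^{i\theta}Z_\nu),\qquad Z_{\nu+1}=e^{i\omega}(Z_\nu+S_\nu-S_{\nu-N}). \tag{2}$$

The *frequency* $f$ of a cycle is half its mean number of sign changes in $N$ steps. A *square wave* is a sequence

$$S_\nu=(-1)^{\lfloor\alpha\nu+\beta\rfloor},\qquad0<\alpha\le1, \tag{3}$$

and has $f=N\alpha/2$. The solution of Schröder and Kinzel is the case of integer $1/\alpha$. For rational $\alpha$, changing $\beta$ only shifts the wave or reverses its sign, and we do not distinguish such cycles.

Let $2q/N=\alpha_0<\alpha_1<\dots<\alpha_R=(2q+1)/N$ be all fractions in this interval with denominator at most $N$. Define

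$$G_l=\sum_{j=1}^N(-1)^{\lfloor j\alpha_l\rfloor}e^{i\omega j}\quad(0\le l\le R),\qquad\theta_l=\frac\pi2-\arg G_l\quad(0\le l<R), \tag{4}$$

and put $\theta_{-1}=-\theta_0$, $\theta_R=\pi/2$. The first result holds for all $N$ and $q$.

**(A)** *One has $0<\theta_0<\dots<\theta_{R-1}\le\pi/2$. Exactly one square wave with $q\le f\le q+1/2$ solves equation (1), namely*

$$\alpha=\alpha_l\qquad\text{for}\qquad\theta_{l-1}<\theta\le\theta_l. \tag{5}$$

*If $\alpha_l=b/a$ in lowest terms, its length is $L=a$ for even $b$ and $L=2a$ for odd $b$. In all cases $L\le(2-1/q)N$.*

The derivation rests on an inequality in which $\omega\in(0,\pi)$ is a free variable. Put

$$\epsilon_d=\operatorname{sgn}\sin(\pi\alpha d),\qquad u_d=\epsilon_d\sin(\omega d),\qquad\Phi(n)=\sum_{d=1}^nu_d,$$

with $\operatorname{sgn}0=0$. Call an open interval $(k/D,(k+1)/D)$ a cell of order $D$. We claim that

$$\Phi(n)>0\quad(1\le n<D)\qquad\text{if $\alpha$ and $\omega/\pi$ lie in one cell of order $D$.} \tag{6}$$

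For $k=0$ or $k=D-1$ every term is positive, which covers $D=2$. Assume (6) for all orders below $D$, and let $|\alpha-\omega/\pi|\le1/D$ and $1\le n\le D-2$. If $u_{n+1}>0$, the two numbers share a cell of order $n+1$, so $\Phi(n)>0$. Otherwise $\Phi(n)\ge\Phi(n+1)$. Going down in $n$ gives a *descent rule*: if $\Phi(D-1)\ge0$, then $\Phi(n)\ge0$, and equality requires $u_{n+1}=\dots=u_{D-1}=\Phi(D-1)=0$.

It therefore suffices to prove $\Phi(D-1)>0$ for $1\le k\le D-2$. By the symmetry $(\omega,\alpha)\to(\pi-\omega,1-\alpha)$ we may take $\alpha\ge\omega/\pi$. Raising $\alpha$ to $(k+1)/D$ increases no term, so we use this value. Then $\epsilon_{D-d}=(-1)^k\epsilon_d$, whence

$$Q=\sum_{d=1}^{D-1}\epsilon_de^{i\omega d}=Ae^{i\zeta},\qquad\zeta=\tfrac12(\omega D-k\pi),\qquad\Phi(D-1)=A\sin\zeta, \tag{7}$$

with real $A$. Inside the cell $\sin\zeta>0$, and $A>0$ at $\omega=\pi\alpha$. It remains to show that $Q$ has no zero in the cell.

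Suppose $Q=0$. Choose $1\le j<D$ with $j(k+1)\equiv0\pmod D$ if this is possible, and with $j(k+1)\equiv1$ otherwise. Then $\epsilon_{j+d}=\pm\epsilon_d$, with a fixed sign, whenever $d\ne0$ and $1\le j+d<D$. Hence

$$0=\operatorname{Im}(e^{-i\omega j}Q)=\pm[\Phi(j-1)+\Phi(D-1-j)].$$

By the descent rule both terms vanish. Let $n$ be the smaller of their arguments.

If $n\ge1$, then $n\ge2$ because $u_1>0$. The terms $u_{n+1},\dots,u_D$ then form at least four consecutive zeros. This is impossible: the zeros of each factor of $u_d$ are multiples of an integer greater than one, and two such sets cannot cover four consecutive integers.

If $n=0$, then $j=1$ or $j=D-1$, which forces $k=D-2$. Now $Q=-\sum_{d=1}^{D-1}e^{-i(\pi-\omega)d}$, and this is nonzero because $0<(\pi-\omega)(D-1)<2\pi$. This proves (6).

We turn to (A). First, $\alpha$ must be one of the $\alpha_l$. This is the repeated-input argument of Schröder and Kinzel. As a function of $x=\alpha\nu+\beta$, the input changes only at $x\in j\alpha+\mathbb Z$, $1\le j\le N$, whereas the output changes at $x\in\mathbb Z$. If no $j\alpha$ is an integer, the wave contains two inputs that agree up to an overall sign, only one of which is followed by a sign change. Equation (1) forbids this.

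Let $\alpha_l=b/a$ and $\beta=0$. For $l=0$ the wave has period $N$, so $Z_\nu$ rotates uniformly. Summing a geometric series shows that $S_\nu Z_\nu$ has the arguments $-\pi/2+\pi(2r+1)/(2a)$, $0\le r<a$, and that $\theta_0=\pi/(2a)$. This gives (5) for $l=0$.

For $l\ge1$ choose an irrational $\alpha$ just below $\alpha_l$. Then $\operatorname{Im}G_{l-1}=\Phi(N-1)$, which is nonnegative by (6) and continuity in $\omega$. Moreover

$$\operatorname{Im}(G_{l-1}-G_l)=2\sum_{j\le N,\ a|j}\sin[(\pi\alpha_l-\omega)j]>0\quad(l<R),\qquad\operatorname{Im}(G_{R-1}+G_R)=0. \tag{8}$$

The second relation is (7) with $\zeta=0$. Thus $\operatorname{Im}G_{l-1}>0$, except possibly for $l=R$. Assume it is positive, and consider the closed polygon with vertices

$$P(x)=\sum_{j=1}^N(-1)^{\lfloor x-j\alpha\rfloor}e^{i\omega j},\qquad P(x+1)=-P(x).$$

At $x=j\alpha$ it has the edge $2e^{i\omega j}$, and there

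$$\operatorname{Im}(\overline P\,e^{i\omega j})=\Phi(j-1)+\Phi(N-j)>0 \tag{9}$$

by the descent rule. So every edge advances counterclockwise around the origin. By (6) this stays true while $\omega$ is moved to $\pi\alpha$. At that value the edge at $x$ is $2e^{i\pi x}$, so the polygon is convex and winds once. By continuity, $\arg P$ increases by exactly $\pi$ on $[0,1]$ for the original $\omega$ as well.

The values of $S_\nu Z_\nu$ along the wave are $P(r/a)$, $0\le r<a$. The first is $-G_{l-1}$ and the last is $G_l$. There is an edge between any two of the points $0,1/a,\dots,1$. The arguments therefore increase strictly from $-\pi/2-\theta_{l-1}$ and stay below $\pi/2-\theta_{l-1}$. For $l<R$, together with $\operatorname{Im}G_l\ge0$, this gives $\theta_{l-1}<\theta_l\le\pi/2$.

Since $S_\nu h_\nu=|P|\cos(\arg P+\theta)$, only the two extreme values need to be tested. The first belongs to a sign change and requires $\theta>\theta_{l-1}$. For $l<R$ the last belongs to a repeated bit and requires $\theta\le\theta_l$. For $l=R$ its argument is negative by (8), so it imposes nothing. In the exceptional case $\operatorname{Im}G_{R-1}=0$ we have $\theta_{R-1}=\pi/2$, and the first condition always fails. This proves (5).

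A period must contain an even number of sign changes, which gives the stated $L$. We have $b=a\alpha_l\le2q+1$, with equality only for $l=R$ and $a=N$. In that case $G_R-G_{R-1}$ is real, so by (8) the interval (5) is empty. Hence $b\le2q$, and $a\le bN/(2q)$ gives $L\le(2-1/q)N$. This completes (A). It also shows why only even lengths were observed between $N$ and $2N$.

So far the form (3) has been assumed. Two questions remain:

1. Can a cycle of a different form lie on the lowest branch?
2. Which cycle is reached from a random initial state?

We answer them for fixed $q$ and $\phi$ and large $N$.

**(B)** *Let $0<\phi<1/2$ and $\varepsilon>0$. For all sufficiently large $N$, every nonconstant cycle with $f\le q+1-\varepsilon$ is the square wave (5).*

**(C)** *Let $0<\phi\le3/8$. The fraction of the $2^N$ initial states that run into the square wave (5) tends to one.*

Both statements assert equality of every bit. We first show that a cycle close to the square wave coincides with it. A Lyapunov function will then supply the closeness.

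Put $K=2q$ and $\delta=2\theta/(K+1)$. The function $c_x=\cos(\theta-x\delta)$ is positive, strictly concave and symmetric on $[0,K+1]$. Let $t_n$ be the times at which a cycle changes sign, numbered so that $S_{t_n}=(-1)^n$.

**(D)** *If $\omega(t_n-t_{n-1})\to\pi-\delta$ uniformly in $n$ for a sequence of cycles with $N\to\infty$, then for large $N$ these cycles are the square wave (5).*

At $\nu=t_n-1$ and at $\nu=t_n$ the input contains exactly the sign changes $t_{n-1},\dots,t_{n-K}$. Summation by parts gives

$$(-1)^nh_\nu\sin\frac\omega2=\sum_{m=1}^Kg_m(\nu-t_{n-m}),\qquad g_m(j)=\sin\left[\omega(j+\tfrac12)+\theta-m\pi\right]. \tag{10}$$

This sum is nonpositive at $t_n-1$ and positive at $t_n$. In the relevant range $g_m(j)-g_m(j-1)=\omega(c_m+o(1))$.

Let $\rho=a/b$, in lowest terms, be the mean of $t_n-t_{n-1}$. Then $e_n=t_n-n\rho$ is periodic. Put $\Delta=e_{\max}-e_{\min}$. If $\Delta<1$, then $t_n=\lceil n\rho+e_{\min}\rceil$. This is a square wave with $q<f<q+1/2$, and (A) applies.

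To exclude $\Delta\ge1$ we compare extremal positions, as in the theory of monotone recurrences (Aubry and Le Daeron 1983). Call an index *late* if $e_n=e_{\max}$ and *early* if $e_n=e_{\min}$. Indices of one type are congruent modulo $b$. For late $n$ and early $n'$ put $j_m=t_n-1-t_{n-m}$ and $j'_m=t_{n'}-t_{n'-m}$. Integrality and (10) give

$$j_m-j'_m\ge\lfloor e_{\max}-e_{n-m}\rfloor+\lfloor e_{n'-m}-e_{\min}\rfloor-1_{b|m},\qquad\sum_{m=1}^K(c_m+o(1))(j_m-j'_m)<0. \tag{11}$$

Some difference $j_m-j'_m$ must be negative. Thus $M=\lfloor K/b\rfloor\ge1$, and every late or early index has one of its own type among the preceding $M$ members of its residue class. Also, for large $N$,

$$\sum_{m=1}^Kc_my_m\le0\qquad\text{for integers } y_m\le j_m-j'_m\text{ with }|y_m|\le3, \tag{12}$$

because only finitely many such sums exist.

Suppose $\Delta>1$. Let $\chi$ be $1$ on late indices, $-1$ on early ones and $0$ elsewhere. By (11) we may take $y_m=1_{b|m}-\chi_{n-m}+\chi_{n'-m}$. Choose $n=n'+d$, $d>0$, with no late or early index in between. Then $d<K$. Set $c_m=0$ for integers $m>K$ in the next two formulae, and read congruences modulo $b$. Inequality (12) becomes

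$$c_d+\sum_{x>0,\ x\equiv0}c_x-\sum_{x>0}(c_{x+d}-c_x)\chi_{n'-x}\le0.$$

With $r=(K+1-d)/2$, the difference $c_{x+d}-c_x$ is positive precisely for $x<r$, and $c_{x+d}=c_{2r-x}$ for $x<2r$. Further, $\chi_{n'-x}=1$ requires $x\equiv-d$, and $\chi_{n'-x}=-1$ requires $x\equiv0$. Therefore

$$c_d+\sum_{0<y<r,\ y\equiv0}c_y+\sum_{0<y\le r,\ y\equiv2r}c_y\ \le\sum_{0<x<r,\ x\equiv-d}(c_{x+d}-c_x). \tag{13}$$

A positive concave function is strictly subadditive, so the term with the smallest $x$ is less than $c_d$. Every other term has $x>b$ and satisfies $c_{2r-x}-c_x<2c_{r-x}$. For such an $x$, each sum on the left contains a term with $r-x\le y<r-x+b$, and $c_y\ge c_{r-x}$. Different $x$ use different terms. The left side of (13) is thus strictly larger than the right, a contradiction.

Suppose $\Delta=1$. The late and early indices now fill one residue class. Label its successive members by $\sigma_u=1$ (late) or $\sigma_u=-1$ (early). For either type, the number $j_m$ or $j'_m$ belonging to member $u$ is

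$$\lfloor m\rho\rfloor\quad(b\nmid m),\qquad la-\tfrac12(1+\sigma_{u-l})\quad(m=lb). \tag{14}$$

Put $\gamma=b\delta$, $C_l=\cos(\theta-l\gamma)$ and $H_u=\sum_{l=1}^MC_l\sigma_{u-l}$. By (12), $H$ is at least as large at any late member as at any early one. An average over a period therefore gives $\langle(\sigma_u-\sigma_{u-r})H_u\rangle\ge0$ for every integer $r$. Correlation inequalities of this type go back to Zames and Falb (1968). With $d_r=\langle|\sigma_u-\sigma_{u-r}|\rangle$ it reads

$$\sum_{l=1}^MC_l(d_{l-r}-d_l)\ge0. \tag{15}$$

We have $M\gamma<2\theta\le(M+1)\gamma$. If the second inequality is strict, the choices $r=M+1$ and $r=M$ yield, after removal of positive factors,

$$\sum_{l=1}^Md_l\sin\left[\left(l-\tfrac{M+1}2\right)\gamma\right]\ge0\ge\sum_{l=1}^Md_l\sin\left[\left(l-\tfrac M2\right)\gamma\right].$$

Each sine on the right exceeds its partner on the left, and $d_1>0$. This is a contradiction.

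There remains the case $(M+1)b=K+1$, in which $M$ is even and $C_l=C_{M+1-l}$. Let $\lambda_l=2C_l-C_{l-1}-C_{l+1}$, with the terms $C_0$ and $C_{M+1}$ omitted. These numbers are positive and symmetric, and their sum is $2C_1$. Adding (15) for $r=\pm1$ gives

$$\sum_{l=1}^M\lambda_l(d_{M+1}-d_l-d_{M+1-l})\ge0.$$

Hence the triangle inequality for $\sigma_u,\sigma_{u+l},\sigma_{u+M+1}$ is always an equality. If $\sigma_u=\sigma_{u+M+1}$, there are $M+2$ equal labels in a row, which the observation after (11) excludes. So $\sigma$ and $H$ change sign under a shift by $M+1$. It follows that $\sigma_uH_u\ge0$ and $\langle\sigma_uH_u\rangle=\sum_l C_l(1-d_l)=0$. Thus $H\equiv0$, and

$$0=H_{u+1}+H_{u-1}-2H_u\cos\gamma=C_0(\sigma_{u+1}-\sigma_{u-1}).$$

The labels therefore alternate. By (14), $j_m+j_{K+1-m}=(M+1)a-1$ for all $m$, and likewise for $j'$. Pair the terms $m$ and $K+1-m$ of (10). Their two angles lie in $(-\pi/2,\pi/2)$ and always have the same sum. Consequently $\sum g_m(j_m)$ and $\sum g_m(j'_m)$ have the same sign, or both vanish. But the first is nonpositive and the second positive. This proves (D).

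For the global dynamics we need a lower bound on the length of a run of equal bits. Suppose the generator switches from $-1$ to $+1$ at time $t$. By (2), $-\pi/2-\theta<\arg Z_t\le-\pi/2-\theta+\omega$. During the following run, adding $S_\nu-S_{\nu-N}\ge0$ moves the argument towards zero and cannot annihilate $Z_\nu$. The run ends only when the argument exceeds $\pi/2-\theta$. It thus lasts at least $(\pi/2-\theta)/\omega$ steps, and $Z_\nu\ne0$ on every nonconstant cycle.

Now use the time $s=\omega\nu$, regard the bits as a step function, and place the initial state on $[-W,0)$, where $W=2\pi q$. A *limit trajectory* is a weak limit of such functions as $N\to\infty$. These limits form a compact set that is invariant under forward shifts. By the bound on runs, each is a $\pm1$ step function for $s>0$, and the switching times converge. Define

$$z(s)=\int_0^We^{ir}S(s-r)\,dr,\qquad h=\operatorname{Re}(e^{i\theta}z),\qquad\tilde h=\operatorname{Re}(e^{-i\theta}z),\qquad T(s)=S(s-W).$$

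Then $\dot z=iz+S-T$ and $Sh=|h|$ for almost all $s>0$.

The analogue of the energy used for symmetric weights by Cosnard *et al* (1988b) is

$$E=\frac12\int_0^W\!\!\int_0^W\cos(|r-r'|+\theta)\,S(s-r)S(s-r')\,dr\,dr',\qquad\dot E=|h|-T\tilde h.$$

It is not monotone, but it can be corrected. The lines $h=0$ and $\tilde h=0$ cut the $z$ plane into two horizontal sectors, where $h\tilde h>0$, and two vertical ones. Put

$$V=E+2\psi(z)+W\sin\theta,\qquad\psi=\begin{cases}|z|-|\operatorname{Re}z|\sin\theta&\text{in the horizontal sectors,}\\ |\operatorname{Im}z|\cos\theta&\text{in the vertical sectors.}\end{cases} \tag{16}$$

The function $\psi$ is Lipschitz, and continuously differentiable for $z\ne0$. Its derivative with respect to the polar angle is $(|\tilde h|-|h|)/2$. Its derivative $\psi'$ with respect to $\operatorname{Re}z$ vanishes in the vertical sectors and has the sign of $S$ in the horizontal ones. Hence

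$$\dot V=|\tilde h|-T\tilde h+2\psi'(S-T)\ \ge\ |\tilde h|-T\tilde h\ \ge\ 0. \tag{17}$$

On the set $z=0$ one has $\dot V=0$ almost everywhere. So $V$ never decreases on a limit trajectory. It is also bounded, and continuous under weak convergence.

Next we determine the *stationary* trajectories, those with constant $V$, for $s>W$. By (17), $T=\operatorname{sgn}\tilde h$ wherever $\tilde h\ne0$. Away from the origin the delay equation thus reduces to the planar system $\dot z=iz+\operatorname{sgn}h-\operatorname{sgn}\tilde h$. Kaplan and Yorke (1974) used a similar reduction to construct periodic solutions.

Each planar orbit consists of circular arcs, centred at $0$ in the horizontal sectors and at $\mp2i$ in the upper and lower ones. It is closed by symmetry. A horizontal sector takes the time $\pi-2\theta$, and a vertical one a time $\kappa\in(0,2\theta)$. So $S$ has runs of equal length $p=\pi-2\theta+\kappa$, and $\operatorname{sgn}\tilde h$ is $S$ delayed by $\kappa$. Consistency with $T$ requires $W=\kappa+2kp$ with an integer $k$, that is

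$$(2k+1)p=W+\pi-2\theta,\qquad k\ge q. \tag{18}$$

The only other possibility is $z\equiv0$.

To evaluate $V$, note that the kernel $F(r)=\cos(|r|+\theta)$ satisfies $F''+F=-2\sin\theta\,\delta_0$, where $\delta_0$ is the Dirac function. Two partial integrations give $E+W\sin\theta=\frac12\sum F(r-r')J_rJ_{r'}$. Here the $J_r$ are the jumps of $S(s-r)$, continued by zero outside $[0,W]$.

At the end of a positive run of the wave (18), the jumps are $1$ at $r=0$, $2(-1)^m$ at $r=mp$ for $1\le m\le2k$, and $-1$ at $r=W$. At that moment $\arg z=\pi/2-\theta$ and $|z|=2\Lambda$, where

$$\Lambda=\sum_{m=1}^{2k}(-1)^m\cos(mp+\theta)=\sin\theta\tan(p/2)-\cos\theta.$$

The terms containing an end point contribute $2|z|\sin^2\theta$, and $2\psi=2|z|\cos^2\theta$. The summands of $\Lambda$ are symmetric under $m\to2k+1-m$, so

$$V_k=4k\cos\theta+4\sum_{m=1}^{2k}(2k+1-m)(-1)^m\cos(mp+\theta)=2(2k+1)\sin\theta\tan\frac p2-2\cos\theta. \tag{19}$$

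We claim that the level

$$V_*=B_q\sin\theta,\qquad B_q=\frac{2\pi q(q+1)^2}{2q+1}, \tag{20}$$

separates $V_q$ from all other stationary values. For $k>q$, equation (18) and the convexity of the tangent give

$$V_k\le4k\sin\theta\tan\frac{\pi q}{2k}\le W\sin\theta\,\frac{k^2}{k^2-q^2}\le V_*.$$

Here we used $\tan x\le x/(1-4x^2/\pi^2)$ for $0\le x<\pi/2$ (Becker and Stark 1978).

If $z\equiv0$, the function $y(r)=\int_0^WF(r-r')S(s-r')\,dr'$ vanishes at both ends together with its derivative. We can therefore solve $y''+y=-2\sin\theta\,S(s-r)$ by a Fourier series on $[0,W]$. The coefficients of $S$ obey $\hat S_{\pm q}=0$ and $\sum|\hat S_k|^2\le1$, so

$$E=W\sin\theta\sum_{k\ne\pm q}\frac{q^2|\hat S_k|^2}{k^2-q^2}\le W\sin\theta\,\frac{q^2}{2q+1}.$$

Again $V\le V_*$.

For $k=q$ we have $\tan(p/2)=\cot[\theta/(2q+1)]$. The bounds $1/x-x/2\le\cot x\le1/x$ give

$$\frac{V_q}{\sin\theta}\ge\frac{8q(q+1)}\theta-\theta>\frac{16}\pi q(q+1)-\frac\pi2>\frac{4\pi}3q(q+1)\ge B_q,$$

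which proves the claim.

We now return to finite $N$, evaluating the same functional $V$ on the bits. The following holds for all $0<\phi<1/2$.

**(E)** *Let $v>V_*$. For large $N$, every state with $V\ge v$ runs into the square wave (5).*

On a limit trajectory $V$ increases to a stationary value, since any limit of its shifts is stationary. Thus $V\le V_q$ always, and $V\to V_q$ if $V(0)\ge v$. We may assume $v<V_q$. Fix $v<v'<V_q$. By compactness there is one multiple $\ell$ of $W$ such that $V(s)>v'$ for $s\ge\ell$ on all limit trajectories with $V(0)\ge v$.

For large finite $N$, the condition $V(0)\ge v$ then implies $V>v'$ on $[\ell,2\ell]$, since otherwise a limit would give a contradiction. By iteration $V>v'$ at all later times. As $v'$ is arbitrary, every limit of the cycles reached, with any choice of time origins, has $V\equiv V_q$. Their run lengths therefore converge uniformly to $\pi-\delta$, and (D) proves (E).

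To prove (B), take a sequence of nonconstant cycles different from (5), with $N\to\infty$. By (E) all their limits have $V\le V_*$. For each $n\ge1$ the increment $V(s+nW)-V(s)$ has mean zero over the cycle. By (17) and compactness it is uniformly at least $-o(1)$. So the mean of $\sum_n2^{-n}|V(s+nW)-V(s)|$ tends to zero. After a vanishing fraction of time origins is discarded, every limit is stationary.

In such a limit any $2q+2$ consecutive runs last at most the time $W$. For the waves (18) with $k>q$ this follows from $2kp<W$. If $z\equiv0$, then $S$ has period $W$. It cannot be constant for a time longer than $\pi$, because at finite $N$ the nonzero amplitude $Z_\nu$ would then rotate freely through more than $\pi$ and change the sign of the field. Exactly $2q$ runs of length $\pi$ would give $z\ne0$. So there are at least $2q+2$ runs per period.

For fixed $n$ and large $N$, the interval $[W,(n+3)W]$ after each retained origin therefore contains at least $(2q+2)n$ sign changes. Averaging over origins gives $\liminf f\ge(q+1)n/(n+2)$. Letting $n\to\infty$ proves (B).

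For (C), note that a random initial state converges weakly to zero in probability. By (E) it suffices to show $V(W)>V_*$ for a limit trajectory with $T=0$ on $[0,W]$.

This trajectory is unique up to sign on $[0,W]$. During a positive run, $e^{i\theta}z$ rotates about $ie^{i\theta}$ from a point $-ir$ to $i(r+2\cos\theta)$, where the bit must switch. This takes the time $2\arctan[(r+\cos\theta)/\sin\theta]$. Put $\mu=\tan\theta$. Starting from $r=0$, the $n$th run ends with $|z|=2n\cos\theta$ at

$$s_n=n\pi-2\Sigma_n,\qquad\Sigma_n=\sum_{l=0}^{n-1}\arctan\frac\mu{2l+1},$$

provided $s_n\le W$. The derivative of $\operatorname{Im}(e^{i\theta}z)$ is $h+S\sin\theta$, so $E(s_n)=\int_0^{s_n}|h|\,ds=2n^2\cos\theta-s_n\sin\theta$. It is thus enough to find $n$ with $s_n\le W$ and

$$2n^2+\frac{4n}{1+\mu^2}+\mu(W-s_n)>\mu B_q. \tag{21}$$

For $\phi\le3/8$ we have $\mu<2.415$. At $\mu=1.3$ one finds $\Sigma_3>\pi/2$. At $\mu=2.14$ one finds $\Sigma_3>2.15$, $\Sigma_5>2.68$ and $\Sigma_8>\pi$. Since $\Sigma_n$ increases with $n$ and $\mu$, all of the following choices have $s_n\le W$.

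| $\mu$ | $q$ | $n$ | Reason for (21) |
|---|---|---|---|
| $(0,1.3]$ | $1$ | $2$ | $8+8/2.69>1.3B_1$ |
| $(0,1.3]$ | $\ge2$ | $2q$ | $2n^2/B_q\ge40/(9\pi)>1.3$ |
| $(1.3,2.14]$ | $\ge1$ | $2q+1$ | $2n^2/B_q\ge27/(4\pi)>2.14$ |
| $(2.14,2.415)$ | $1$ | $3$ | $18>2.415(B_1+\pi-4.30)$ |
| $(2.14,2.415)$ | $2$ | $5$ | $50>2.415(B_2+\pi-5.36)$ |
| $(2.14,2.415)$ | $\ge3$ | $2q+2$ | $2n^2/B_q>8/\pi>2.415$ |

This proves (C).

The staircase (5) resembles the one found for geometric weights by Cosnard and Goles (1984), with the phase taking the role of their threshold. For $N\to\infty$ it approaches $f=q(2q+1)/(2q+1-2\phi)$. This agrees with the lowest branch that Schröder and Kinzel obtained from integer wavelengths.

In summary, for $0\le\phi<1/2$ the square waves on the lowest branch are given by (4) and (5) at every size, and their length is at most $(2-1/q)N$. For fixed $q$, fixed $\phi>0$ and large $N$ they are the only cycles on that branch, so the bound holds there without an ansatz. Convergence from random initial states is proved for $0<\phi\le3/8$. For $3/8<\phi<1/2$ we have shown convergence only from the states described in (E). The proofs of (B) and (C) give no explicit value of $N$, and the cycles on higher branches or with $\phi\ge1/2$ remain to be classified.
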